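\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nn}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Of}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\ol}{\overline}
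\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\title[Holes in root closures of Littlewood type]{Number and density of holes in root closures of Littlewood type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For even $N$ we study the closure of the roots of polynomials whose coefficients are odd integers of modulus less than $N$. These sets are the even members of a family whose odd members are the connectedness loci of collinear affine iterated function systems. The case $N=2$ is the closure of the Littlewood roots, in which Calegari, Koch, and Walker certified one hole by computer. We prove that for every even $N$ the number of holes containing a disk of radius $r$ is $r^{-2+o(1)}$. Off the real axis and inside the circle $|\lambda|=N^{-1/2}$, we show that the local counting exponent and the local Hausdorff dimension both equal $\log N/\log(1/|\lambda|)$. For even $N\ge42$ we prove that every non-real boundary point is a limit of holes with diameters tending to zero, which is the property conjectured by Calegari, Koch, and Walker for $N=3$. No step uses a computer.
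\end{abstract}

\maketitle

\section{Introduction}

Pictures of the roots of polynomials with restricted coefficients show many small empty regions. Some of them fill in as the degree grows, and it is a recurring problem to decide which ones persist. The problem goes back to Barnsley and Harrington~\cite{BH}, whose connectedness locus for pairs of linear maps is the root closure for the coefficients $\{-1,0,1\}$. The best known example is the root closure of the Littlewood polynomials, whose coefficients are $\pm1$; see~\cite{BCD,MY}. By a theorem of Tiozzo~\cite{Tiozzo}, it agrees inside the unit disk with the Thurston set, the closure of the Galois conjugates of growth rates of superattracting real quadratic maps.

Both examples belong to one family. Let $\D$ be the open unit disk; closures and boundaries of parameter sets are taken in $\D$. For an integer $N\ge2$ put
\[
 A_N=\{-N+1,-N+3,\ldots,N-1\},\qquad \Sigma=A_N^{\Nn},\qquad \Nn=\{0,1,2,\ldots\}.
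\]
We identify a finite or infinite word $u=u_0u_1\cdots$ with the series $u(\lambda)=\sum u_j\lambda^j$. The collinear system $\{z\mapsto d+\lambda z:d\in A_N\}$ has the attractor
\[
 K_\lambda:=\{u(\lambda):u\in\Sigma\}=-K_\lambda ,
\]
and $u$ is called an address of $u(\lambda)$. Define
\[
 \Zs_N:=\{\lambda\in\D\setminus\{0\}:u(\lambda)=0\text{ for some nonzero }u\in\Sigma\}.
\]
A \emph{hole} of $\Zs_N$ is a component of $\D\setminus\Zs_N$ other than the one containing $0$. For $N=2n-1$, inversion carries $\Zs_N$ onto the connectedness locus $\M_n$ of $n$ equally spaced collinear maps~\cite[Proposition 1.1]{EJ}. This paper concerns even $N$.

\begin{proposition}[Restricted-root formulation]\label{prop:roots}
Let $N$ be even. Then $\Zs_N=\{\lambda\in\D:0\in K_\lambda\}$, and this set is the closure of the set of roots in $\D$ of polynomials with coefficients in $A_N$.
\end{proposition}

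\begin{proof}
The first assertion holds because $0\notin A_N$. The set is closed because $\Sigma$ is compact. A root of a word $w$ is a zero of the periodic series $www\cdots$, and by Hurwitz's theorem every zero of a series is a limit of roots of its truncations.
\end{proof}

For odd $N$, Bandt~\cite{Bandt} found the first hole of $\Zs_3$. Calegari, Koch, and Walker~\cite{CKW} produced a sequence of holes converging to one point, and they conjectured that every non-real boundary point of $\Zs_3$ is a limit of holes with diameters tending to zero. Espigul\'e~\cite{Holes} constructed one convergent sequence of holes for each odd $N\ge5$. For even $N$ much less was known. Bousch~\cite{Bousch} showed that the Littlewood set $\Zs_2$ is connected and locally connected, and one hole in it was certified in~\cite{CKW}. All these results on holes rest on machine computation.

Our first theorem counts the holes. For an open set $V\subset\D$, let $\nu(V,r)$ be the number of holes of $\Zs_N$ that contain a disk of radius $r$ and have closure in $V$. Put
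\[
 \T:=\{\lambda\in\D\setminus\Rr:|\lambda|<N^{-1/2}\},\qquad s(\lambda):=\frac{\log N}{\log(1/|\lambda|)}.
\]

\begin{theorem}[The number of holes]\label{thm:count}
Let $N\ge2$ be even.
\begin{enumerate}[label=(\roman*)]
\item One has $\nu(\D,r)=r^{-2+o(1)}$ as $r\to0$.
\item If $V$ is an open disk that meets $\Zs_N$ and $\ol V\subset\T$, then
\[
 \lim_{r\to0}\frac{\log\nu(V,r)}{\log(1/r)}
 =\dim_H(\Zs_N\cap V)=\sup_{\lambda\in\Zs_N\cap V}s(\lambda).
\]
\end{enumerate}
\end{theorem}

In particular the Littlewood set and the Thurston set have infinitely many holes, and the exponent in (i) is the largest that area allows. Together with~\cite{CKW,Holes}, this shows that $\Zs_N$ has infinitely many holes for every $N\ge2$.

The second theorem establishes the statement of the Calegari--Koch--Walker conjecture for all large even alphabets. To our knowledge it was not known for any $N$.

\begin{theorem}[Holes at every non-real boundary point]\label{thm:main}
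Let $N\ge42$ be even. Then every neighborhood of every non-real point of $\partial\Zs_N$ contains a hole of $\Zs_N$. For an arbitrary even $N\ge2$, the same holds at every non-real $\lambda\in\partial\Zs_N$ with
\[
 |\lambda|^{-1}>\rho_N:=\min\bigl\{\sqrt N,\ 1+\sqrt{(N-1)/2}\bigr\}.
\]
\end{theorem}

We do not settle the conjecture in its original case $N=3$; see Remark~\ref{rem:scope}.

Both theorems depend on Proposition~\ref{prop:barrier}. It says that a trap in the sense of~\cite{CKW} prevents a moving point from slipping between the pieces of the attractor, even while the parameter varies. This replaces the certified loops of~\cite{CKW,Holes}, and it leaves the task of finding a point that the pieces surround. In $\T$ we use near-overlaps to arrange small pieces in a ring. Outside $\T$ such a ring may be filled by other pieces, and we use the center of symmetry instead. As in~\cite{Holes}, parity is decisive: the midpoint of the words $w$ and $-w$ is not admissible, so no piece is centered there.

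Section~\ref{sec:toolkit} sets up local charts and the witnesses for holes. Section~\ref{sec:traps} develops traps along paths. Section~\ref{sec:rings} proves Theorem~\ref{thm:count}. Section~\ref{sec:center} treats the central vacancy, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Appendix~\ref{app:input} states the one imported result, a dimension theorem of Hochman, which is needed only for the exponents in Theorem~\ref{thm:count}.

\section{Charts, faces, and cage witnesses}\label{sec:toolkit}

From now on $N$ is even and $\Zs=\Zs_N$. We write $a:=N-1$ and $R:=4N$. To a non-real parameter $\lambda$ we attach
\[
 c:=1/\lambda,\qquad \rho:=|c|,\qquad y:=|\Impart c|,\qquad \kappa:=\frac{a}{(\rho-1)^2}.
\]
We work in the open set
\[
 \U:=\{\lambda\in\D\setminus\Rr:\rho>\rho_N\}=\T\cup\{\lambda\in\D\setminus\Rr:\kappa<2\}.
\]
There $|\lambda|<3/4$, so $K_\lambda\subset B(0,R)$. The shift on $\Sigma$ is $\sigma$, and $u|_k$ is the prefix of length $k$. A word $w$ of length $|w|$ determines the piece and the marked point
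\[
 K^w_\lambda:=w(\lambda)+\lambda^{|w|}K_\lambda,\qquad z_w(\lambda):=-\lambda^{-|w|}w(\lambda).
\]
The series $wv$ vanishes at $\lambda$ exactly when $z_w(\lambda)=v(\lambda)$. Since $z_{wd}=c(z_w-d)$, the inequality $|z_w(\lambda)|\ge R$ passes to all extensions of $w$.

\subsection*{Simple zeros and charts}

From $|\sin j\theta|\le j|\sin\theta|$ we get $|\Impart\lambda^j|\le j\rho^{-j-1}y$. Hence
\begin{equation}\label{eq:height}
 \Bigl|\Impart\sum_{j\ge0}e_j\lambda^j\Bigr|\le\kappa y\qquad\text{whenever all }e_j\in[-a,a].
\end{equation}
The use of Jensen's formula in the next lemma follows~\cite{BBBP,Kewarth}.

\begin{lemma}[Simple zeros]\label{lem:simple}
Let $\lambda\in\U$.
\begin{enumerate}[label=(\roman*)]
\item If $u\in\Sigma$ and $u(\lambda)=0$, then $u_0=\pm1$.
\item No nonzero series with integer coefficients of modulus at most $a$ has a multiple zero at $\lambda$. If $\kappa<2$, this remains true with $2a$ in place of $a$.
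\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is trivial for $N=2$. For $N\ge4$ one has $\kappa<3$ on $\U$, and $u_0c=-(\sigma u)(\lambda)$ gives $|u_0|\le\kappa$ by \eqref{eq:height}.

For (ii), let the coefficients be bounded by $M\ge1$, and divide by a power of the variable so that the constant term is nonzero. A multiple zero at $\lambda$ gives another at $\ol\lambda$. Jensen's formula and Parseval's identity on the circle of radius $\sqrt3/2$ then yield
\[
 \tfrac9{16}\rho^4\le\sqrt{1+3M^2}\le2M,
\]
so $\rho^4<4M$. But $\rho^4>N^2\ge4a$ on $\T$, and $\rho^4\ge16(\rho-1)^2>8a$ when $\kappa<2$.
\end{proof}

If $\mu\in\U$ and $u(\mu)=0$, define the affine \emph{chart}
\[
 \phi_{u,k}(\zeta):=\mu-\frac{\mu^k}{u'(\mu)}\bigl(\zeta-(\sigma^ku)(\mu)\bigr).
\]
The following is a uniform version of the familiar local similarity between root closures and attractors; compare~\cite{Solomyak,MY}.

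\begin{lemma}[Charts]\label{lem:chart}
Let $Q\subset\U$ be compact. There are $C,\delta>0$ with the following properties. Let $\mu\in Q$, $u\in\Sigma$, $u(\mu)=0$, and $w=u|_k$. Then $C^{-1}\le|u'(\mu)|\le C$. Moreover, as $k\to\infty$, uniformly in $\mu$ and $u$:
\begin{enumerate}[label=(\roman*)]
\item $z_w(\phi_{u,k}(\zeta))=\zeta+o(1)$ uniformly on bounded sets;
\item for each $v\in\Sigma$ the series $wv$ has exactly one zero in $B(\mu,\delta)$, and this zero is $\phi_{u,k}(v(\mu)+o(1))$, uniformly in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact neighborhood of $Q$ in $\U$, the series in $\Sigma$ have uniformly bounded first and second derivatives. By Lemma~\ref{lem:simple} and compactness, their derivatives at their zeros are bounded away from $0$. This gives $C$, and shows that two zeros of one series in this neighborhood are a definite distance apart.

Now $z_w(\lambda)=(\sigma^ku)(\lambda)-\lambda^{-k}u(\lambda)$. Taylor expansion at $\mu$ gives (i), with error $O(k|\mu|^k)$. Rouch\'e's theorem applied to $(z_w-v)\circ\phi_{u,k}$ gives the zero in (ii), and it is unique if $\delta$ is small.
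\end{proof}

The set $K_\mu$ does not lie in a line. So (ii) shows that no nonempty relatively open subset of $\Zs\cap\U$ lies in a line or a circle. In particular $\Zs\cap\U$ has no isolated points.

\subsection*{Faces of the attractor}

Let $q\in\{2,3,\ldots,\infty\}$ be the least positive exponent for which $\lambda^q$ is real. We call $\lambda$ \emph{gapped} if $\rho^q>N$. Every $\lambda\in\T$ is gapped. So is every $\lambda$ with $\kappa<2$ and $\lambda^2\notin\Rr$, because then $N<2(\rho-1)^2+1<\rho^3$.

A \emph{face} of $K_\lambda$ is the set of points of $K_\lambda$ at which a nonzero real-linear functional $\ell$ is maximal. An index $j$ is \emph{flat} for $\ell$ if $\ell(\lambda^j)=0$. The point $u(\lambda)$ lies in the face exactly when
\begin{equation}\label{eq:face}
 u_j=a\sgn\ell(\lambda^j)\qquad\text{for every index }j\text{ that is not flat}.
\end{equation}
The union of the faces is the compact set $K_\lambda\cap\partial\conv K_\lambda$, which we call the \emph{rim}. By \eqref{eq:face}, shifts of rim addresses are rim addresses. This description also underlies the classification of convex attractors in~\cite{CKW,Regular}.

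\begin{lemma}[Gaps in faces]\label{lem:faces}
Let $\lambda$ be gapped.
\begin{enumerate}[label=(\roman*)]
\item A face with a flat index has $N$ points if $q=\infty$, and is a Cantor set otherwise. There is $\gamma>0$ such that the endpoints of any gap of any face differ by an element of $\pm\gamma\lambda^{\Nn}$.
\item Each rim point has a unique address, and the rim is totally disconnected.
\item There is $\eps_0>0$ such that $|u(\lambda)-v(\lambda)|\ge\eps_0$ whenever $u(\lambda)$ is within $\eps_0$ of the rim and $v_0\ne u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j$ is the first flat index, the flat indices are $j,j+q,j+2q,\ldots$, or just $j$ when $q=\infty$. Put $\tau=\rho^{-q}\in[0,1/N)$. As $A_N=-A_N$, the face is a translate of $\lambda^j\{v(\tau):v\in\Sigma\}$. The first-level intervals of this linear set are separated by gaps of length $\gamma=2-2a\tau/(1-\tau)>0$. This proves (i) and the uniqueness of addresses. The rim is therefore homeomorphic to a closed subset of $\Sigma$. Part (iii) follows from (ii) by compactness.
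\end{proof}

\subsection*{Cage witnesses}

An \emph{avoiding path over} $U\subset\U$ is a continuous path $t\mapsto(\lambda(t),z(t))\in U\times\C$ with $z(t)\notin K_{\lambda(t)}$ for all $t$.

\begin{definition}[Cage]
A cage is a pair of open disks $U\subset\U$ and $D\subset\C$ such that no avoiding path over $U$ starts with $|z|\ge R$ and ends with $z\in D$.
\end{definition}

\begin{lemma}[A cage witness forces a hole]\label{lem:cage}
Let $(U,D)$ be a cage, $w$ a word, and $B$ an open disk such that $\ol B\subset U$ and $|z_w|\ge R$ on $\partial B$. Then every $\lambda\in B\setminus\Zs$ with $z_w(\lambda)\in D$ lies in a hole contained in $B$.
\end{lemma}

\begin{proof}
Otherwise there is a path $\lambda(t)$ in $\ol B\setminus\Zs$ from $\partial B$ to $\lambda$. Then $(\lambda(t),z_w(\lambda(t)))$ is an avoiding path of the forbidden kind.
\end{proof}

\section{Traps along paths}\label{sec:traps}

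The next definition is a special form of the traps of~\cite{CKW}, which were adapted to collinear digits in~\cite{Regular}.

\begin{definition}[Trap vector]
A number $h\in\C$ is a trap vector for $\lambda$ if there are points $p_1,p_3\in K_\lambda$ and $p_2,p_4\in K_\lambda+h$ with
\[
 \Repart p_1<\Repart p_2<\Repart p_3<\Repart p_4
\]
such that the closed upward rays $L_i=p_i+\ii[0,\infty)$ satisfy
\[
 (L_1\cup L_3)\cap(K_\lambda+h)=\varnothing,\qquad (L_2\cup L_4)\cap K_\lambda=\varnothing.
\]
\end{definition}

With the addresses of the four points held fixed, this is an open condition on $(\lambda,h)$.

\begin{lemma}[Existence of trap vectors]\label{lem:trap}
Every gapped parameter has a trap vector.
\end{lemma}

\begin{proof}
The index $0$ is flat for $\ell=\Impart$, so the top face has a gap, with left endpoint $b$ and right endpoint $b'$. Let $e$ and $e'$ be the leftmost and rightmost points of this face. For real $h$ with $0<h<b'-b$, take $(p_1,p_2,p_3,p_4)=(e,b+h,b',e'+h)$.
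\end{proof}

The \emph{offset} of two words $w,w'$ of equal length $m$ is $\lambda^{-m}(w'(\lambda)-w(\lambda))$. The words are \emph{adjacent} if $|w_0-w_0'|=2$. An open disk $U\subset\U$ is \emph{stable} if $K_\lambda$ is connected for all $\lambda\in U$ and some pair of adjacent words has an offset that is a trap vector throughout $U$, with fixed addresses. Shifting both first digits by the same amount does not change the offset. So every two neighboring first-level pieces then contain such a pair of subpieces.

\begin{lemma}[Stable disks]\label{lem:stable}
Let $\lambda_0\in\Zs\cap\U$, and suppose that the offset $h$ of two adjacent words is a trap vector at $\lambda_0$. Then every small disk about $\lambda_0$ is stable.
\end{lemma}

\begin{proof}
Only connectedness needs proof, and we use the short-hop argument of~\cite{CKW}. Let $\delta=\dist(K^1_\lambda,K^{-1}_\lambda)$. It vanishes at $\lambda_0$ by Lemma~\ref{lem:simple}(i), so it is small nearby. Suppose $\delta>0$. Deep pieces have diameter at most $\delta$, and consecutive subpieces of any piece are at distance at most $\delta$. Hence any two points of $K_\lambda$ are joined by a polygon with vertices in $K_\lambda$ and sides at most $\delta$.

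Join $p_1$ to $p_3$ in this way, and join $p_2$ to $p_4$ likewise through $K_\lambda+h$. With the rays attached, the two curves have alternating ends, so they meet. As $\delta$ is small, neither polygon meets the rays of the other. Thus the polygons meet, and $\dist(K_\lambda,K_\lambda+h)\le\delta$. If the words have length $m$, this gives $\delta\le|\lambda|^m\delta$, a contradiction.
\end{proof}

\subsection*{Lifts of the argument}

A \emph{lift} along an avoiding path is a continuous determination $\vartheta(t,u)$ of
\[
 \arg\bigl(z(t)-u(\lambda(t))\bigr),\qquad u\in\Sigma.
\]
It is determined by its initial value. We say that the lift is \emph{narrow} at time $t$ if $\vartheta(t,\cdot)$ has oscillation less than $\pi$. It is \emph{single-valued} at time $t$ if $\vartheta(t,u)$ depends only on the point $u(\lambda(t))$. A time is \emph{exposed} if some closed ray from $z(t)$ misses $K_{\lambda(t)}$. The same terms apply to pieces, to translates, and to finite unions of these. We use three elementary facts.
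\begin{enumerate}[label=(\alph*)]
\item Single-valuedness is preserved, in both directions, while only $z$ moves.
\item Narrowness is preserved, in both directions, while $z$ stays outside the convex hull, since the oscillation cannot equal $\pi$ there. Narrow lifts are single-valued.
\item On a connected set that misses a ray from $z$, a single-valued lift is a continuous function of the point. It is therefore the restriction of a branch of $\zeta\mapsto\arg(z-\zeta)$ on the plane slit along that ray. In particular it is narrow if $z$ is outside the convex hull.
\end{enumerate}

\begin{lemma}[A trap links two pieces]\label{lem:link}
Let $(\lambda(t),z(t),h(t))$, $0\le t\le1$, be a path along which $K_\lambda$ is connected, $h$ is a trap vector with fixed addresses, and $z\notin X:=K_\lambda\cup(K_\lambda+h)$. Assume that $z\notin\conv X$ at both ends. Let $\vartheta$ be a lift on the addresses of both sets that is narrow on $X$ at $t=0$. Assume that on each of the two sets it is single-valued at all times exposed for that set. Then it is narrow on $X$ at $t=1$.
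\end{lemma}

\begin{proof}
Prolong the path at both ends, moving only $z$ and staying outside $\conv X$, until $z$ lies strictly below $X$. By (a) and (b), this changes neither the hypotheses nor the conclusion.

Let $\Arg$ take values in $[\pi/2,5\pi/2)$. Write the value of the lift at the chosen address of $p_i$ as $\Arg(z-p_i)+2\pi n_i$. The integer $n_i(t)$ is locally constant at times when $z\notin L_i$. We claim that
\begin{equation}\label{eq:rays}
 n_4-n_2=0\text{ on }L_1,\quad n_3-n_1=1\text{ on }L_2,\quad
 n_4-n_2=1\text{ on }L_3,\quad n_3-n_1=0\text{ on }L_4.
\end{equation}
Indeed, if $z\in L_2\cup L_4$, the upward ray from $z$ misses $K_\lambda$. By (c), the lift on $K_\lambda$ is then, up to a constant, the branch with values in $(-\pi/2,3\pi/2)$. This branch equals $\Arg-2\pi$ at points to the left of $z$ and $\Arg$ at points to the right. This gives the two values of $n_3-n_1$. The argument for $L_1\cup L_3$ is the same.

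Consider the integer
\[
 I:=n_2-n_3+(n_3-n_1)(n_4-n_2).
\]
The rays are disjoint. Near a time when $z\in L_i$, the other three integers are therefore constant, and by \eqref{eq:rays} the coefficient of $n_i$ in $I$ is zero. Hence $I$ is constant. Initially all $n_i$ agree, so $I=0$. At the end, (c) shows that $\vartheta-\Arg$ is constant on each of the two sets. Then $n_1=n_3$, and $I=0$ gives $n_2=n_3$. The two constants agree, so the lift is narrow.
\end{proof}

\begin{proposition}[Barrier principle]\label{prop:barrier}
Consider an avoiding path over a stable disk that starts outside $\conv K_\lambda$ with a narrow lift. Then the lift is single-valued at every exposed time.
\end{proposition}

\begin{proof}
We prove this by induction on $j$, for paths with $\dist(z,K_\lambda)\ge2R(3/4)^j$ throughout. If $j=0$, then $z$ stays outside the convex hull, and (b) applies.

Let $j\ge1$. For a nonempty word $w$, the path $(\lambda,\lambda^{-|w|}(z-w(\lambda)))$ satisfies the hypothesis with $j-1$. Its lift differs from the lift on $K^w_\lambda$ by a function of $t$ alone. So on each proper piece the lift is single-valued at all times exposed for that piece.

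Stop the path at a time exposed for $K_\lambda$, and prolong it along the free ray, at fixed $\lambda$, until $z\notin\conv K_\lambda$. By (a), the lift remains single-valued on all proper pieces. At the new endpoint it is narrow on each first-level piece, by (c). By Lemma~\ref{lem:link}, it is also narrow on the union of the two subpieces that form the trap between any two neighboring first-level pieces.

Let $\vartheta_0$ be a narrow determination on all of $K_\lambda$ at this endpoint. The integer $(\vartheta-\vartheta_0)/2\pi$ is constant on every set of addresses on which $\vartheta$ is narrow. Hence it is constant on $\Sigma$. Thus the lift is single-valued at the new endpoint, and by (a) also at the given time.
\end{proof}

\section{Rings of pieces and the number of holes}\label{sec:rings}

Let $\Of_\lambda$ be the set of offsets of pairs of adjacent words. We call $\lambda$ \emph{rich} if $\Of_\lambda$ contains arbitrarily small nonzero elements. Composing near-overlaps to build large patterns is an idea from~\cite{BG,FHOR}. Here the non-real multiplier yields every pattern.

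\begin{lemma}[Arbitrary patterns]\label{lem:patterns}
Let $\lambda\in\U$ be rich. Then $\Of_\lambda$ is dense in $\C$. Moreover, given $h_1,\ldots,h_J\in\C$ and $\eps>0$, there are words $w^1,\ldots,w^J$ of a common length $m$ and $b\in\C$ such that
\[
 |\lambda^{-m}w^i(\lambda)-b-h_i|<\eps\qquad(1\le i\le J).
\]
\end{lemma}

\begin{proof}
Write $\Of=\Of_\lambda$. It is symmetric, and appending a common digit shows that $\lambda^{-1}\Of\subset\Of$. If $h,h'\in\Of$ and $h'$ comes from words of length $m'$, concatenation gives $\lambda^{-m'}h+h'\in\Of$. Let
\[
 G:=\{g\in\C:\lambda^jg\in\ol\Of\text{ for all }j\in\Z\}.
\]
Rescale small nonzero offsets by powers of $\lambda^{-1}$ into $\{|\lambda|\le|g|\le1\}$. Any limit point is a nonzero element $g_0$ of $G$. Concatenation gives $G+\ol\Of\subset\ol\Of$, so $G$ is a closed additive group. It contains the lattices $\lambda^jg_0(\Z+\lambda\Z)$ for all $j$. Hence $G=\C$.

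The second assertion follows by induction on $J$, the case $J=1$ being trivial. Choose words $v,v'$ of length $m'$ with offset within $\eps/2$ of $h_J-h_{J-1}$. Realize the pattern $(\lambda^{m'}h_i)_{i<J}$ by words $w^i$, with error less than $|\lambda|^{m'}\eps/2$. Then take $w^1v,\ldots,w^{J-1}v,w^{J-1}v'$.
\end{proof}

By Lemmas~\ref{lem:trap}, \ref{lem:stable}, and~\ref{lem:patterns}, every rich gapped parameter in $\Zs\cap\U$ is the center of a stable disk.

\begin{lemma}[Density of rich parameters]\label{lem:rich}
Rich parameters are dense in $\Zs\cap\U$.
\end{lemma}

\begin{proof}
For $\eps>0$, the parameters with an offset $h\in\Of_\lambda$ satisfying $0<|h|<\eps$ form an open set. Let $\lambda_0\in\U$ be a root of a word $w$. Then $w_0=\pm1$, so $-w$ and $w$ are adjacent. Their offset has an isolated zero at $\lambda_0$, so the open set contains a punctured neighborhood of $\lambda_0$. Such roots are dense in $\Zs\cap\U$, and they are not isolated in it. The lemma follows from Baire's theorem.
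\end{proof}

\begin{proposition}[Ring cages]\label{prop:ring}
For every rich $\lambda_0\in\Zs\cap\T$ there is a cage $(U,D)$ with $\lambda_0\in U$.
\end{proposition}

\begin{proof}
The trap vectors for $\lambda_0$ form a nonempty open set. Choose two of them, $e_1$ and $e_2$, that are independent over $\Rr$. Let $h_1,\ldots,h_J$ be the points of $\Z e_1+\Z e_2$ on the boundary of the parallelogram $[-L,L]e_1+[-L,L]e_2$, in cyclic order. Take the integer $L$ so large that this boundary misses $B(0,2R)$.

Apply Lemma~\ref{lem:patterns} with a small $\eps$. In the coordinate $z'=\lambda^{-m}z-b$, the pieces $K^{w^i}_\lambda$ are the translates $K_\lambda+h_i(\lambda)$, where $h_i(\lambda)$ is close to $h_i$ on a small stable disk $U$ about $\lambda_0$. Any two consecutive translates, taken in a suitable order, form a trap throughout $U$. Choose $U$ and a disk $D$ about $\lambda_0^mb$ so small that $|z'|<1$ on $U\times D$. Such points $z'$ lie outside the convex hull of each consecutive pair.

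Suppose that an avoiding path over $U$ runs from $\{|z|\ge R\}$ to $D$, and start it with a narrow lift. Apply Proposition~\ref{prop:barrier} to each piece and Lemma~\ref{lem:link} to each consecutive pair. At the endpoint, the lift is narrow on every such pair. Fix a point $p\in K_\lambda$ and an address for it. The increment of the lift from $p+h_i(\lambda)$ to $p+h_{i+1}(\lambda)$ is then the angle that this segment subtends at $z'$. These increments sum to zero around the cycle. But the polygon winds once around $z'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We first prove (ii). Let $s_V$ denote the supremum in the statement. Constants $C$ below do not depend on $r$.

\emph{Upper bounds.} Let $Q\subset\T$ be compact. By Lemma~\ref{lem:chart}(ii), $\Zs\cap Q$ is covered by $CN^k$ disks of radius $C\max_Q|\lambda|^k$. Hence
\begin{equation}\label{eq:cover}
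 \Zs\cap Q\text{ meets at most }Cr^{-\max_Qs}\text{ squares of a grid of mesh }r.
\end{equation}
Taking $Q=\ol{\Zs\cap V}$ gives $\dim_H(\Zs\cap V)\le s_V<2$. Each hole counted by $\nu(V,r)$ contains a disk of radius $r$ that touches $\Zs\cap V$. These disks are disjoint, so $\nu(V,r)\le Cr^{-s_V}$.

\emph{Existence of holes.} By Lemma~\ref{lem:rich} and Proposition~\ref{prop:ring}, arbitrarily near any point of $\Zs\cap V$ there is a cage $(U,D)$ such that $U\subset V$ is small and meets $\Zs$. Fix a disk $D'$ with $\ol{D'}\subset D$. Note that $D\subset B(0,R)$, by the definition of a cage. Let $Q\subset U$ be compact, $\mu\in\Zs\cap Q$, and $u(\mu)=0$. By Lemmas~\ref{lem:chart} and~\ref{lem:cage}, for all $k\ge k_0(Q)$,
\begin{equation}\label{eq:holes}
 \text{every point of }\phi_{u,k}(D')\setminus\Zs\text{ lies in a hole contained in }\phi_{u,k}(B(0,2R)).
\end{equation}
Since $\Zs\cap V$ has empty interior, there is a hole with closure in $U$. Its boundary lies in $\Zs$, so $\dim_H(\Zs\cap U)\ge1$.

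\emph{Separated parameters.} By Proposition~\ref{prop:hochman}, there is $\lambda_1\in\Zs\cap U$ with $\dim_HK_{\lambda_1}=s_1:=s(\lambda_1)$. The choice of $U$ lets us take $s_1$ as close to $s_V$ as we wish. So it suffices to prove both lower bounds with $s_1$.

Put $\rho_1=|\lambda_1|^{-1}$ and fix a small $\eps>0$. For large $L$, take a maximal set $\W\subset A_N^L$ such that
\[
 |v(\lambda)-v'(\lambda)|>3R|\lambda|^L\qquad(v\ne v'\text{ in }\W)
\]
at $\lambda=\lambda_1$. The disks of radius $4R\rho_1^{-L}$ about the points $v(\lambda_1)$ cover $K_{\lambda_1}$, so $\#\W\ge\rho_1^{(s_1-\eps)L}$. Let $Q\subset U$ be a closed disk about $\lambda_1$ on which the separation persists and $\rho_1^{1-\eps}\le\rho\le\rho_1^{1+\eps}$. Let $Q'$ be the concentric disk of half the radius.

By Lemma~\ref{lem:chart}, there is a word $w$ such that every series $wv$ has a zero $\lambda_v\in Q'$. If $v,v'\in\W^{\Nn}$ first differ in their $j$th block, then
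\[
 C|\lambda_v-\lambda_{v'}|\ge|(wv')(\lambda_v)|=|(wv')(\lambda_v)-(wv)(\lambda_v)|\ge R\rho_1^{-(1+\eps)(|w|+jL)}.
\]
Thus $\lambda_v\mapsto v$ is a Lipschitz map onto $\W^{\Nn}$ with the metric $\rho_1^{-(1+\eps)jL}$. Put $s_-=(s_1-\eps)/(1+\eps)$. It follows that $\dim_H(\Zs\cap V)\ge s_-$, and that for every small $r$ the set $\Zs\cap Q'$ contains an $r$-separated set $S$ with $\#S\ge r^{-s_-}/C$. Letting $\eps\to0$ proves the dimension formula.

\emph{Counting.} Fix $\eta>0$ and put $s_+=s_1/(1-\eps)\ge\max_Qs$. Since $s_1<2$, we may take $\eps$ so small that $(1+\eta)s_+-2\eta<s_-$. For each $\mu\in S$ choose a chart at $\mu$ that maps $B(0,2R)$ into $B(\mu,r/3)$ and maps $D'$ onto a disk $D_\mu$ of radius at least $r/C$.

Use a grid of mesh $2r^{1+\eta}$. Each $D_\mu$ contains at least $r^{-2\eta}/C$ of its squares. By \eqref{eq:cover}, the number of $\mu$ for which all these squares meet $\Zs$ is at most $Cr^{2\eta-(1+\eta)s_+}=o(\#S)$. For every other $\mu$, \eqref{eq:holes} gives a hole in $B(\mu,r/3)$ that contains a disk of radius $r^{1+\eta}$. Hence $\nu(V,r^{1+\eta})\ge r^{-s_-}/C$ for all small $r$. Letting $\eps\to0$ and then $\eta\to0$ completes the proof of (ii).

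\emph{Proof of (i).} Area gives $\nu(\D,r)\le r^{-2}$. By (ii), it remains to find points of $\Zs\cap\T$ with $s(\lambda)$ arbitrarily close to $2$. The series
\[
 u(\lambda)=1-\lambda+a(\lambda^2+\lambda^3+\cdots)=\frac{1-2\lambda+N\lambda^2}{1-\lambda}
\]
has a simple non-real zero $\lambda_0$ with $|\lambda_0|^2=1/N$. For large $k$ the series $u(\lambda)-2\lambda^k$ belongs to $\Sigma$ and vanishes at a point $\lambda_0+(2+o(1))\lambda_0^k/u'(\lambda_0)$. Since $\lambda_0$ is not real,
\[
 \liminf_{k\to\infty}|\lambda_0|^{-k}\Repart\bigl(\lambda_0^{k-1}/u'(\lambda_0)\bigr)<0.
\]
So infinitely many of these zeros lie in $\T$, and they converge to $\lambda_0$.
\end{proof}

\section{The central vacancy and its transport}\label{sec:center}

Outside $\T$ the set $\Zs$ may have interior, and a cage need not contain a witness. We now construct a cage at the center of the attractor, and show that a copy of it appears in the parameter plane without being covered.

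\begin{lemma}[Central vacancy]\label{lem:center}
No avoiding path over a stable disk starts with $|z|\ge R$ and ends with $z=0$.
\end{lemma}

For a constant parameter this is the observation in~\cite{CKW} that a connected attractor with connected complement contains its center.

\begin{proof}
Let such a path be defined on $[0,1]$, with an initially narrow lift. Continue it on $[1,2]$ by $(\lambda(2-t),-z(2-t))$, which is avoiding because $K_\lambda=-K_\lambda$. On the second half, the argument for $u$ retraces the variation of the argument for $-u$ on the first half. Hence
\[
 \vartheta(2,u)-\vartheta(0,-u)=\vartheta(1,u)-\vartheta(1,-u).
\]
By Proposition~\ref{prop:barrier} and (c), the lift is narrow at $t=2$. So the left side has oscillation less than $2\pi$. Since $z(1)=0$, the right side is an odd multiple of $\pi$, and it changes sign under $u\mapsto-u$. This is a contradiction.
\end{proof}

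\subsection*{Windows containing a single piece}

Several series may vanish at one boundary parameter, and each contributes a copy of the attractor to the local picture. The next lemma finds a place where only one copy is present.

\begin{lemma}[Separation of copies]\label{lem:untie}
Let $\lambda$ be gapped. Let $X_i=\alpha_iK_\lambda+\beta_i$, $1\le i\le J$, where $\alpha_i\neq0$ and $\alpha_i/\alpha_j\notin\pm\lambda^{\Z}$ for $i\ne j$. Suppose that $0$ belongs to every $X_i$ and maximizes a nonzero real-linear functional $\ell$ on their union. Then arbitrarily near $0$ there is a point that lies in exactly one $X_i$ and has a unique address there, some shift of which is a rim address.
\end{lemma}

\begin{proof}
We use induction on $J$. For $J=1$ take the point $0$. Let $J\ge2$. Since $0$ has a unique address in each $X_i$, we may replace each $X_i$ by a subpiece containing $0$: the other subpieces of that level stay away from $0$, and the hypotheses persist. Write $X=\bigcup X_i$ and $Y=X\cap\partial\conv X$. We first arrange that $0$ is not isolated in $Y$.

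If $q<\infty$, the vectors $\alpha_i\lambda^j$ have finitely many directions. Rotate $\ell$, if necessary, until it first has a flat index for some $X_i$. By \eqref{eq:face}, $0$ remains a maximizer on $X$. The corresponding face of that $X_i$ is a Cantor set in $Y$ containing $0$.

If $q=\infty$, each $X_i$ has at most one flat index. After passing to subpieces there is none, and $0$ is the only maximizer of $\ell$ on $X$. There are functionals $\ell'$ arbitrarily close to $\ell$ with a flat index for $X_1$. Their maximizers on $X$ lie in $Y$ and are close to $0$. The point $0$ is not the only maximizer, because the face of $X_1$ for $\ell'$ has $N$ points.

Now suppose that points of $Y$ arbitrarily near $0$ fail to lie in all the $X_i$. Then we apply the induction hypothesis at such a point to the copies containing it, and we are done.

Otherwise every point of $Y$ near $0$ is a rim point of every $X_i$. Take a short arc of $\partial\conv X$ from $0$ to another point of $Y$. It is not contained in $Y$, because rims are totally disconnected. A component of its complement to $Y$ contains no extreme point of $\conv X$, so it is an open segment. This segment is a gap of a face of $X_1$ and also a gap of a face of $X_2$. Lemma~\ref{lem:faces}(i) gives $\alpha_1/\alpha_2\in\pm\lambda^{\Z}$, a contradiction.
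\end{proof}

A \emph{contact point} is a point of $\Zs$ on the boundary of an open disk that misses $\Zs$. Contact points are dense in $\partial\Zs$, as one sees by taking nearest points.

\begin{proposition}[Single-piece window]\label{prop:window}
Let $\mu\in\U$ be a contact point with $\kappa<2$ and $\mu^2\notin\Rr$. There are a rim point $x$ of $K_\mu$, a radius $r>0$, words $w_k$ with $|w_k|\to\infty$, and nonconstant complex affine maps $\psi_k$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\psi_k(\zeta)\to\mu$ and $z_{w_k}(\psi_k(\zeta))\to\zeta$, uniformly on bounded sets.
\item If $\lambda\in\psi_k(B(x,r))$, $v\in\Sigma$, and $|v(\lambda)|\le r|\lambda|^{|w_k|}$, then $v$ or $-v$ begins with $w_k$.
\item Each compact subset of $B(x,r)\setminus K_\mu$ misses $\psi_k^{-1}(\Zs)$ for large $k$, and there are points $\zeta_k\to x$ with $\psi_k(\zeta_k)\in\partial\Zs$.
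\end{enumerate}
\end{proposition}

\begin{proof}
Let $\F=\{u\in\Sigma:u_0=1,\ u(\mu)=0\}$. The free disk at $\mu$ provides a unit vector $e$ such that
\[
 \Repart(\ol e(\lambda-\mu))\le C|\lambda-\mu|^2\qquad(\lambda\in\Zs).
\]
Apply this to the zeros in Lemma~\ref{lem:chart}(ii). Uniformly in $u\in\F$ and $\zeta\in K_\mu$, we obtain
\begin{equation}\label{eq:halfplane}
 -\Repart\Bigl(\ol e\,\frac{\mu^k}{|\mu|^k}\,\frac{\zeta-(\sigma^ku)(\mu)}{u'(\mu)}\Bigr)\le o(1).
\end{equation}
So $(\sigma^ku)(\mu)$ nearly maximizes a functional of norm comparable to $1$, and its distance to the rim tends to zero. By Lemma~\ref{lem:faces}(iii), there is $j_0$ such that $|v(\mu)|\ge\eps_0|\mu|^j$ whenever $v$ first differs from some $u\in\F$ at a position $j\ge j_0$. In particular $\F$ is finite.

By compactness, a series with $v_0>0$ and $|v(\mu)|$ small enough shares its first $j_0$ digits with a member of $\F$. Consequently there is $\eps_1>0$ such that, for large $k$,
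\begin{equation}\label{eq:prefix}
 v_0>0\text{ and }v\text{ has a zero in }B(\mu,\eps_1|\mu|^k)
 \ \Longrightarrow\ v|_k=u|_k\text{ for some }u\in\F.
\end{equation}

Restrict $k$ to a subsequence along which $\mu^k/|\mu|^k$ converges and $(\sigma^ku)(\mu)\to x_u$ for each $u\in\F$. Put
\[
 X_u:=-\frac{K_\mu-x_u}{u'(\mu)}.
\]
By \eqref{eq:halfplane}, these sets lie in one closed half-plane, and they contain its boundary point $0$. Suppose that $u,\tilde u\in\F$ satisfy $\tilde u'(\mu)=\pm\mu^mu'(\mu)$ with $m\ge0$. Then $\tilde u(\lambda)\mp\lambda^mu(\lambda)$ has a multiple zero at $\mu$, so it vanishes identically by Lemma~\ref{lem:simple}(ii). Its constant term forces $m=0$ and $\tilde u=u$. Thus Lemma~\ref{lem:untie} applies.

It gives a point $\omega$ with $|\omega|<\eps_1$ that lies in exactly one $X_u$. Its unique address there has the form $w\xi$, with $w$ finite and $\xi$ a rim address. Define
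\[
 x=\xi(\mu),\qquad w_k=(u|_k)w,\qquad \psi_k(\zeta)=\phi_{u,k}\bigl(w(\mu)+\mu^{|w|}\zeta\bigr).
\]
Property (i) follows from Lemma~\ref{lem:chart}(i).

Suppose that for every $r$ property (ii) fails for infinitely many $k$. Along a further subsequence we then have series $v^k$ with positive first digit, not beginning with $w_k$, whose values at points $\mu+\mu^k(\omega+o(1))$ are $o(|\mu|^k)$. We may assume that $v^k\to\tilde u\in\F$ and that $\sigma^kv^k$ converges. Since $\tilde u'(\mu)\ne0$, the series $v^k$ has a zero of the form $\mu+\mu^k(\omega+o(1))$. By \eqref{eq:prefix}, it begins with $\tilde u|_k$. By Lemma~\ref{lem:chart}(ii), the limit of $\sigma^kv^k$ is an address of $\omega$ in $X_{\tilde u}$. Hence $\tilde u=u$, the limit is $w\xi$, and $v^k$ begins with $w_k$ for large $k$. This contradiction proves (ii), after discarding finitely many $k$.

If $\zeta\in B(x,r)$ and $\lambda=\psi_k(\zeta)\in\Zs$, then (ii) gives $z_{w_k}(\lambda)\in K_\lambda$. With (i), this proves the first part of (iii). By Hurwitz's theorem, $w_k\xi$ has a zero $\psi_k(x+o(1))$. On the other hand, there are points outside $K_\mu$ arbitrarily near $x$. These two facts give the second part.
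\end{proof}

Faces are nowhere dense in their supporting lines. So for every rim point $x$ and supporting line at $x$, there are arbitrarily small vectors $h$ parallel to that line with
\begin{equation}\label{eq:tangent}
 x+h\notin K_\mu\qquad\text{and}\qquad x-h\notin K_\mu.
\end{equation}

\subsection*{Uncovered centers}

Put
\[
 \V:=\{\lambda\in\D:\lambda^2\notin\Rr,\ \kappa<2,\ \rho^2<N\}.
\]
On $\V$ one has $\rho^2-1<a<2(\rho-1)^2$, and hence $\rho>3$.

\begin{lemma}[The vacancy reappears near the rim]\label{lem:visible}
Let $\lambda\in\V$, let $\xi$ be a rim address, and let $z\notin K_\lambda$ satisfy $|z|<\min\{1,(2-\kappa)y\}$. Then
\[
 (\xi|_j)(\lambda)+\lambda^jz\notin K_\lambda\qquad\text{for infinitely many }j.
\]
\end{lemma}

\begin{proof}
Let $\xi(\lambda)$ maximize a functional $\ell$ of norm one. If $q<\infty$, rotate $\ell$ until it has a flat index, as in Lemma~\ref{lem:untie}. Whether $q$ is finite or not, the functionals $\zeta\mapsto\rho^j\ell(\lambda^j\zeta)$ then converge to $\Impart$ or to $-\Impart$ along some sequence of indices $j$.

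Suppose that $(\xi|_j)(\lambda)+\lambda^jz=v(\lambda)$ for all large $j$ in this sequence, with $v\in\Sigma$ depending on $j$. Put $e_i=(\xi_{j-i}-v_{j-i})/2$ for $1\le i\le j$. These are integers of modulus at most $a$. They satisfy $e_i\ell(\lambda^{j-i})\ge0$ by \eqref{eq:face}, and
\begin{equation}\label{eq:obstacle}
 2\sum_{i\ge1}e_ic^i\in K_\lambda-z.
\end{equation}
They are not all zero, since $z\notin K_\lambda$. Let $m$ be the largest index with $e_m\ne0$. Lemma~\ref{lem:faces}(iii) gives
\[
 \eps_0|\lambda|^{j-m}\le|\xi(\lambda)-v(\lambda)|\le(R+1)|\lambda|^j,
\]
so $m$ is bounded. Passing to a subsequence, we obtain one solution $(e_1,\ldots,e_m)$ of \eqref{eq:obstacle} in which the numbers $e_i\Impart c^i$ are all nonnegative or all nonpositive. We show that this is impossible.

Write $c=\rho e^{\ii\theta}$. By \eqref{eq:height}, the imaginary part in \eqref{eq:obstacle} has modulus less than $2y$. Therefore
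\begin{equation}\label{eq:used}
 e_i\ne0\quad\Longrightarrow\quad|\sin i\theta|<\rho^{1-i}|\sin\theta|.
\end{equation}
In particular $e_1=0$ and $m\ge2$. Since $|\sin\theta|\le|\sin(m-1)\theta|+|\sin m\theta|$ and $\rho>3$, we also have $e_{m-1}=0$. Setting $e_0=0$, we claim that
\begin{equation}\label{eq:lead}
 |e_mc^2+e_{m-2}|\ge\rho^2.
\end{equation}
This is clear if $e_{m-2}=0$. Otherwise $m\ge4$. From $|\sin2\theta|\le|\sin(m-2)\theta|+|\sin m\theta|$ and \eqref{eq:used} we get $|\cos\theta|<\frac59\,3^{3-m}$. Thus $c=\pm\ii\rho e^{\ii\varphi}$ with
\[
 0<m|\varphi|<\tfrac\pi2\cdot\tfrac59\,m\,3^{3-m}\le\tfrac{10\pi}{27}.
\]
If $m$ were odd, then $|\sin m\theta|=\cos m\varphi>1/3$, contrary to \eqref{eq:used}. So $m$ is even, and $\Impart c^m$ and $\Impart c^{m-2}$ are nonzero with opposite signs. Hence $e_me_{m-2}<0$. Since $\Repart c^2<0$, this proves \eqref{eq:lead}.

Points of $K_\lambda-z$ have modulus at most $a\rho/(\rho-1)+1$. If $m=2$, then \eqref{eq:obstacle} and $a<2(\rho-1)^2$ give $2\rho^2<2\rho(\rho-1)+1$, which is false. If $m\ge3$, then \eqref{eq:obstacle} and \eqref{eq:lead} give
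\[
 2\rho^m\le2a\sum_{i\le m-3}\rho^i=\frac{2a\rho^{m-2}}{\rho-1}<4(\rho-1)\rho^{m-2}\le\rho^m,
\]
where the sum runs over all integers $i\le m-3$. This is false as well.
\end{proof}

\begin{proposition}[Transport of the central vacancy]\label{prop:thick}
Every open set $V\subset\V$ that meets $\partial\Zs$ contains a hole.
\end{proposition}

\begin{proof}
\emph{A stable disk.} The set $\partial\Zs\cap V$ has no isolated point, since such a point would be isolated in $\Zs$. So it is uncountable and contains a transcendental parameter $\lambda$. The $N^k$ numbers $\lambda^{-k}w(\lambda)$, $w\in A_N^k$, are distinct and lie in $B(0,R\rho^k)$. As $\rho^2<N$, there are arbitrarily small nonzero offsets $h$.

Deleting a common prefix does not change an offset, so we may assume that $h$ comes from words with $w_0\ne w_0'$. Then \eqref{eq:height} gives $|w_0-w_0'|\,y\le2\kappa y+|h|<4y$ for small $h$, and the words are adjacent. Thus $\lambda$ is rich, and it is the center of a stable disk $U\subset V$.

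\emph{An empty cage over a boundary parameter.} Apply Proposition~\ref{prop:window} at a contact point $\mu\in U$. Take a supporting line at $x$, an outer normal $e$ of length $r/2$, and $h$ as in \eqref{eq:tangent} with $|h|<r$. Consider the polygonal path in $\C^2$ through
\[
 (x,h),\qquad(x+e,h),\qquad(x+e,0).
\]
Its points $(\zeta,\tau)$ satisfy $\zeta\pm\tau\notin K_\mu$, $|\zeta-x|<r$, and $|\tau|<r$. Let $G$ be a compact path-connected neighborhood of the path on which these conditions persist. For $(\zeta,\tau)\in G$ put
\[
 \lambda=\psi_k(\zeta),\qquad z=\lambda^{|w_k|}\tau.
\]
If $z\in K_\lambda$, then Proposition~\ref{prop:window}(ii) shows that one of the points $z_{w_k}(\lambda)\pm\tau$ lies in $K_\lambda$. By (i), this is impossible for large $k$. So paths in $G$ give avoiding paths over $U$.

The point $(\zeta_k,h)$ from (iii) now gives a pair $(\lambda_2,z_2)$ with $\lambda_2\in\partial\Zs$ that is joined to $\{z=0\}$ by an avoiding path over $U$. For large $k$, the number $z_2$ is as small as we wish. Choose disks $U'\subset U$ about $\lambda_2$ and $D$ about $z_2$ such that
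\[
 z\notin K_\lambda,\qquad |z|<\min\{1,(2-\kappa)y\}\qquad\text{for all }(\lambda,z)\in U'\times D.
\]
Every point of $U'\times D$ is joined to $\{z=0\}$ by an avoiding path over $U$. By Lemma~\ref{lem:center}, $(U',D)$ is a cage.

\emph{A witness.} Apply Proposition~\ref{prop:window} again, now at a contact point $\mu\in U'$, and let $x,r,w_k,\psi_k$ denote the new data. Let $\xi$ be the address of $x$. By Lemma~\ref{lem:visible}, there is a long prefix $v$ of $\xi$ such that
\[
 \zeta_*:=v(\mu)+\mu^{|v|}z_2\in B(x,r)\setminus K_\mu .
\]
For large $k$, the parameter $\lambda_*=\psi_k(\zeta_*)$ lies outside $\Zs$ by (iii), and $z_{w_kv}(\lambda_*)\in D$ by (i). The disk $B=\psi_k(B(0,2R))$ contains $\lambda_*$ and has closure in $U'$. On $\partial B$ we have $|z_{w_k}|\ge R$, hence $|z_{w_kv}|\ge R$. By Lemma~\ref{lem:cage}, $\lambda_*$ lies in a hole contained in $B$.
\end{proof}

\section{Proof of the density theorem}\label{sec:proof}

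\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the second assertion. Let $V\subset\U$ be an open disk centered at a point of $\partial\Zs$. If $V$ meets $\Zs\cap\T$, it contains a hole by Theorem~\ref{thm:count}(ii). If it meets $\partial\Zs\cap\V$, it contains a hole by Proposition~\ref{prop:thick}. Suppose that neither happens. Then $\partial\Zs\cap V$ lies in the union of the imaginary axis and the circle $|\lambda|=N^{-1/2}$. We derive a contradiction, recalling that $\Zs\cap\U$ is nowhere locally contained in a line or a circle.

Assume first that $\partial\Zs\cap V\subset\ii\Rr$. Then the axis cuts $V$ into two open half-disks, each contained in $\Zs$ or disjoint from it. They behave alike, because the substitution $u_j\mapsto(-1)^ju_j$ shows that $\Zs$ is invariant under $\lambda\mapsto-\ol\lambda$. Hence $V\subset\Zs$ or $\Zs\cap V\subset\ii\Rr$, and both are impossible.

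So there is $\mu\in\partial\Zs\cap V$ on the circle and off the axis. Near $\mu$, the inner side of the circle misses $\Zs$. The outer side contains no boundary point and must meet $\Zs$, so it lies in $\Zs$. Thus the complement of $\Zs$ in a small disk about $\mu$ is convex, and $\mu$ is a contact point. Also $\kappa<2$ at $\mu$, since $\mu\in\U\setminus\T$. By Proposition~\ref{prop:window}(iii) and \eqref{eq:tangent}, for large $k$ the set $\psi_k^{-1}(\Zs)$ misses fixed disks about $x+h$ and $x-h$. By convexity it misses a fixed disk about $x$. This contradicts $\zeta_k\to x$.

For the first assertion we use the nearest-digit covering argument behind the canonical trap of~\cite{EJ}. Let $\lambda\in\D\setminus\Rr$ satisfy $(\rho+1)^2<N+1$. Put $b_{-2}=b_{-1}=0$, and choose $b_j\in[-1,1]$ successively so that
\[
 u_j:=b_j-2(\Repart c)\,b_{j-1}+\rho^2b_{j-2}
\]
is an odd integer. Then $|u_j|<N+1$, so $u\in\Sigma$. Moreover
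\[
 u(\lambda)=(1-c\lambda)(1-\ol c\lambda)\sum_jb_j\lambda^j=0.
\]
These parameters form an open subset of $\Zs$. So every non-real boundary point has $\rho\ge\sqrt{N+1}-1$. For $N\ge42$ one has $N+11>8\sqrt{N+1}$, which is equivalent to $(\sqrt{N+1}-2)^2>(N-1)/2$. Hence every non-real boundary point lies in $\U$, and the second assertion applies.
\end{proof}

\begin{remark}[What remains open]\label{rem:scope}
For even $N\le40$, Theorem~\ref{thm:main} does not cover boundary points with $\sqrt{N+1}-1\le|\lambda|^{-1}\le\rho_N$. For the Littlewood set these are the boundary points with $|\lambda|\ge2^{-1/2}$. For odd $N$ the digit $0$ supplies a central piece, so the vacancy of Section~\ref{sec:center} is absent. The conjecture of~\cite{CKW} for $\Zs_3$, and its analogue for the other loci $\M_n$, are therefore not settled here.
\end{remark}

\appendix

\section{Imported input}\label{app:input}

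We use the following case of~\cite[Theorems 1.9 and 1.11]{Hochman}. Consider a real-analytic family of systems of contracting similarities of $\Rr^2$, indexed by a compact subset of $\Rr^2$, in which the linear parts never have a common invariant line. Suppose that, for any two distinct addresses, the difference of the corresponding points has differential of rank two at each parameter where it vanishes. Then, outside a set of parameters of Hausdorff dimension zero, the Hausdorff dimension of the attractor is the minimum of $2$ and the similarity dimension.

\begin{proposition}\label{prop:hochman}
The set of $\lambda\in\T$ with $\dim_HK_\lambda\ne s(\lambda)$ has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Multiplication by a non-real number preserves no line, and the similarity dimension is $s(\lambda)<2$. For $u\ne v$, the series $(u-v)/2$ has integer coefficients of modulus at most $a$. By Lemma~\ref{lem:simple}(ii), its zeros in $\T$ are simple, so its real differential has rank two at each of them. Apply the quoted theorem on countably many closed disks covering $\T$.
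\end{proof}

\end{document}
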